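# A one-page proof of the Composition–Diamond lemma for associative algebras with multiple operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Composition–Diamond lemma of Bokut, Chen and Qiu, over any commutative ring and for operators of any arity. The usual proof classifies the relative positions of two subwords at arbitrary depth, does a calculation for each position, and then runs a double induction. Our proof examines only the outermost operation of a word and needs a single multilinear expansion.

## 1. Previous proofs and what is new

The Composition–Diamond lemma goes back to Shirshov [13], and for associative algebras to Bokut [2] and Bergman [1]. Bokut, Chen and Qiu [3, Theorem 3.2] extended it to associative algebras with a set of multilinear operators. Guo, Sit and Zhang [7] adapted the argument to unital algebras with one unary operator.

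The argument of [3] is the simplest one I know for this theorem. It has four parts.

1. Two subwords of a bracketed word are separated, intersecting or nested. This is used without proof in [3]. For one unary operator it is the main theorem of Guo and Zheng [8, Theorem 4.11], who prove it using Motzkin words.
2. A congruence is computed in each of the three cases. The separated case uses words with two holes.
3. An element of the ideal is rewritten by a double induction, on the largest word in a representation and on the number of terms attaining it.
4. A division procedure gives the remaining implications.

Other approaches to diamond lemmas first build a general theory. Examples are Hellström's generic framework [9], the homotopical proof of Bergman's lemma by Dotsenko and Tamaroff [6], and the polygraphs of Liu and Malbos [10] for unary operators.

**What is new** here is the proof. We fix one polynomial $e_w$ with leading word $w$ for each word $w$. Suppose that $w=\mu(w_1,\dots,w_n)$, where $\mu$ is the product or an operator. We show that inserting a relation anywhere inside any $w_i$ gives, modulo lower multiples of the relations, the same element
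$$\mu(e_{w_1},\dots,e_{w_n}).$$
Thus we never need the relative position of two relations that lie inside the arguments of $\mu$. Every pair not covered by this observation is itself a composition.

| | Proof in [3] | Proof below |
|---|---|---|
| Combinatorics | positions at every depth, assumed | outermost level only, proved |
| Words with two holes | needed | not used |
| Congruence calculations | three | one |
| Passage to the whole ideal | double induction | one-line induction |
| Remaining implications | division procedure | read off from one basis |

The last four savings remain even if the classification in part 1 is granted for free.

**Credit for ideas.** Choosing one polynomial for each leading monomial is the classical echelon-form view of Gröbner bases; see [4, 11]. For words without operators, the lemma in Step 2 is the description of ambiguities as indecomposable pairs of divisors [5; 6, §6.1]. Comparing all reductions with one target that depends on none of them is in the spirit of Takahashi's proof of the Church–Rosser theorem [12]. No result from any of these papers is used below.

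## 2. The theorem

The definitions are those of [3]. Let $K$ be a commutative ring with unit, $X$ a set, and $\Omega$ a set of operator symbols, each with an arity $n\ge1$.

Words and primes are defined recursively. A *word* is a nonempty string of primes. A *prime* is a letter of $X$ or a formal expression $\delta(w_1,\dots,w_n)$, where $\delta\in\Omega$ has arity $n$ and the $w_i$ are words. The number of prime factors of $w$ is $\operatorname{bre}(w)$.

Let $F=K\langle X;\Omega\rangle$ be the free $K$-module on the words. An *operation* is either the binary product (concatenation) or an operator in $\Omega$. Operations are extended multilinearly to $F$.

A *context* $u$ is a word on $X\sqcup\{\star\}$ containing $\star$ exactly once, and $u|_f$ is the result of substituting $f\in F$ for $\star$. Fix a *monomial order*, that is, a well-order on words such that $w'<w$ implies $u|_{w'}<u|_w$ for every context $u$. The largest word in a nonzero $f\in F$ is its *leading word* $\bar f$. We call $f$ *monic* if $\bar f$ has coefficient $1$.

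Let $S\subseteq F$ be a set of monic elements and let $I$ be the $\Omega$-ideal it generates. A *multiple* is an element $u|_s$ with $u$ a context and $s\in S$. It is monic, with leading word $u|_{\bar s}$. An operation applied to one multiple, with words as its other arguments, gives a multiple. Hence $I$ is the span of the multiples. Put
$$I_{<w}=\text{the span of the multiples with leading word}<w.$$
A word is *reducible* if it is the leading word of a multiple. The other words form the set $\operatorname{Irr}(S)$.

The *compositions at $w$* are the following elements, where $s,t\in S$:

* *intersection compositions* $sa-bt$, where $a,b$ are words, $w=\bar s a=b\bar t$ and $\operatorname{bre}(w)<\operatorname{bre}(\bar s)+\operatorname{bre}(\bar t)$;
* *including compositions* $s-u|_t$, where $u$ is a context and $w=\bar s=u|_{\bar t}$.

The set $S$ is a *Gröbner–Shirshov basis* if, for every $w$, all compositions at $w$ lie in $I_{<w}$.

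**Theorem** (Bokut–Chen–Qiu). *The following are equivalent.*

* **(I)** *$S$ is a Gröbner–Shirshov basis.*
* **(II)** *The leading word of every nonzero $f\in I$ is reducible.*
* **(II′)** *Every $f\in I$ has the form $\alpha_1p_1+\dots+\alpha_mp_m$, where $\alpha_i\in K$ and the $p_i$ are multiples with $\bar p_1>\dots>\bar p_m$.*
* **(III)** *$\operatorname{Irr}(S)$ is a $K$-basis of $F/I$.*

## 3. The proof

### Step 1. A triangular basis

For each reducible word $w$, choose any multiple $e_w$ with leading word $w$. For $w\in\operatorname{Irr}(S)$, put $e_w=w$. In both cases
$$e_w=w+(\text{a linear combination of smaller words}).\tag{1}$$
The $e_w$ span $F$, by induction on the order. They are independent, because in a nontrivial combination the largest $w$ with a nonzero coefficient cannot cancel. Therefore
$$F=R\oplus J,\tag{2}$$
where $R$ is the span of $\operatorname{Irr}(S)$ and $J\subseteq I$ is the span of the $e_w$ with $w$ reducible. We show that all four conditions are equivalent to $I=J$.

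* $I=J$ implies (II′): expand $f$ in the basis $(e_w)$.
* (II′) implies (II): after zero coefficients are discarded, $\bar f=\bar p_1$.
* (II) implies (III): (II) gives $R\cap I=0$, and (2) gives $R+I=F$.
* (III) implies $I=J$: by (2), $I=(R\cap I)\oplus J=J$.
* (II′) implies (I): a nonzero composition $f$ at $w$ lies in $I$ and has $\bar f<w$. As above $\bar p_1=\bar f$, so $f\in I_{<w}$.

It remains to prove that (I) implies $I=J$.

### Step 2. Splitting a word

A *splitting* of $w$ is an expression $w=\mu(w_1,\dots,w_n)$, where $\mu$ is an operation and the $w_i$ are words. For example, $xyz$ has two splittings, $\delta(xy,z)$ has one, and a letter has none. A multiple $p$ *respects* the splitting if
$$p=\mu(w_1,\dots,w_{i-1},\,p',\,w_{i+1},\dots,w_n)\tag{3}$$
for some $i$ and some multiple $p'$ with leading word $w_i$.

**Lemma.** *Let $p,q$ be multiples with the same leading word $w$. Then $p-q$ is, up to sign, a composition at $w$, or $p$ and $q$ respect a common splitting of $w$.*

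*Proof.* Write $p=u|_s$ and $q=v|_t$. If $u$ or $v$ is $\star$, we have an including composition, so assume that neither is. Then $u$ has a splitting, and every splitting of $u$ gives, by substitution, a splitting of $w$ that $p$ respects. The same holds for $v$ and $q$.

Suppose that $\star$ lies inside an operator in $u$. The substitution then takes place within one argument of one prime factor, so every splitting of $w$ comes from a splitting of $u$. Hence $p$ respects them all, including one that $q$ respects. The same argument applies to $v$.

So let $u=a\star b$ and $v=c\star d$, where $a,b,c,d$ are words or empty. If $a$ and $c$ are both nonempty, split off the first prime of $w$. If $b$ and $d$ are both nonempty, split off the last. Otherwise, after exchanging $p$ and $q$ if necessary, $u=\star b$ and $v=c\star$ with $b,c$ nonempty. Thus
$$w=\bar s b=c\bar t,\qquad p-q=sb-ct.$$
If $\operatorname{bre}(w)<\operatorname{bre}(\bar s)+\operatorname{bre}(\bar t)$, this is an intersection composition. If not, then $c=\bar s c'$ with $c'$ possibly empty, and both $p=s\cdot b$ and $q=\bar s\cdot(c't)$ respect the splitting $w=\bar s\cdot b$. ∎

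### Step 3. One expansion

Assume (I). We claim that every multiple $p$ with leading word $w$ satisfies
$$p\equiv e_w\pmod{I_{<w}}.\tag{4}$$
Use induction on the number of symbols in $w$, and apply the lemma to $p$ and $e_w$. If their difference is a composition up to sign, then (4) holds by (I).

Otherwise both respect a splitting $w=\mu(w_1,\dots,w_n)$. Put
$$E=\mu(e_{w_1},\dots,e_{w_n}),$$
and write $p$ as in (3). By induction, $e_{w_i}$ is $p'$ plus a combination of multiples with leading words $<w_i$. Insert this in the $i$-th argument of $E$, insert (1) in the other arguments, and expand multilinearly.

One term is $p$. Every other term is a scalar times a multiple with leading word $\mu(z_1,\dots,z_n)$, where $z_j\le w_j$ for all $j$ and at least one inequality is strict. This word is smaller than $w$, as one sees by changing one argument at a time. Hence $E\equiv p\pmod{I_{<w}}$.

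The element $E$ depends only on the splitting, and $e_w$ also respects that splitting. So the same argument gives $E\equiv e_w$, which proves (4).

Finally, (4) shows by induction on the order that every multiple lies in $J$: if $I_{<w}\subseteq J$, then $p\in e_w+I_{<w}\subseteq J$. Thus $I=J$, and the theorem is proved. ∎

## 4. Two remarks

**Partial orders.** The same proof gives (I) ⇔ (III) for orders as general as Bergman's [1]. Let $<$ be a well-founded partial order preserved by contexts, and suppose that each $s\in S$ is a word $\bar s$ plus a combination of smaller words.

Then (2) holds, with "a maximal" in place of "the largest" in its proof. So (III) is equivalent to $I=J$. Steps 2 and 3 are unchanged and show that (I) implies $I=J$. Conversely, a composition at $w$ is a combination of words $<w$, and hence of elements $e_z$ with $z<w$. If $I=J$, only reducible $z$ occur, so the composition lies in $I_{<w}$.

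**Monomial orders exist.** Write words as strings in the letters, operator symbols, brackets and commas. Well-order this alphabet, and compare strings first by length and then lexicographically. This is a well-order. Contexts preserve it, because $u|_w$ is obtained by placing fixed strings on either side of $w$.
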